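\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\non}{{\rm non}}
\newcommand{\MR}{{\rm MR}}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bV}{{\mathbf V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
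\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Functionals without an integral representation]{Functionals on Borel
measures without an integral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mauldin proved from the Continuum Hypothesis that every $T\in C[0,1]^{**}$
has the form
\[T(\lambda)=\int\psi\,d\lambda\]
for a bounded function $\psi$ defined on the Borel sets. We show that this
statement is independent of ZFC. It fails after adding $\aleph_2$ or more
Silver reals side by side to a model of CH. It holds if $\cov(\cM)=\con$,
and also in the random model.
\end{abstract}

\maketitle

\section{Introduction}
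Mauldin \cite{Ma73} showed in 1973 that, under the Continuum Hypothesis, the
second dual of $C[0,1]$ can be described by integrals, much as the first
dual can. For every bounded linear functional $T$ on the space of Borel
measures on $[0,1]$ he found a bounded function $\psi$, defined on the Borel
sets, such that
\[T(\lambda)=\int\psi\,d\lambda=\lim_{\cP}\sum_{D\in\cP}\psi(D)\lambda(D)
\qquad\mbox{for every measure }\lambda.\]
The limit is taken over the finite Borel partitions, directed by refinement,
as in Kolmogorov \cite{Ko30}. We write $\MR$ for the statement that every
$T$ has such a representation. In \cite{Ma75} the theorem was extended,
still under CH, to all measurable spaces which carry at most continuum many
measures. Keisler \cite{Ke79} studied the finitely additive case. Fusco and
Spector \cite{FS18} followed Mauldin in describing the dual of the space
$BV$, and they too assume CH.

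The question left by these results is whether $\MR$ is a theorem of ZFC. It
is not hard to replace CH by Martin's Axiom (on the effects of such axioms
in measure theory see \cite{Ma78}), but as far as we know the question
itself has remained open.

The closest earlier work is due to De Pauw \cite{DP98, DP19} and concerns
{\em point\/} functions. Under CH every functional on $L_1$ of the
one--dimensional Hausdorff measure in the plane is given by a measurable
function. By a Fubini--type argument, which he credits to Fremlin, this is
false if $\non(\cN)<\cov(\cN)$. Set functions are more flexible, and we will
see that this inequality does not refute $\MR$. A different obstruction is
needed.

We prove that $\MR$ is independent of ZFC. More precisely:
\begin{itemize}
\item $\MR$ fails after adding at least $\aleph_2$ Silver reals side by side
  to a model of CH, so it may fail with the continuum arbitrarily large;
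\item $\MR$ fails whenever $\gd<\cov(v^0)$, where $v^0$ is the Silver ideal,
  and in particular in the iterated Silver model;
\item $\MR$ holds if $\cov(\cM)=\con$, and it holds in the random model.
\end{itemize}
The failure persists if unbounded functions $\psi$ are allowed, and even if
the terms of the sums may depend nonlinearly on $\lambda(D)$. It can occur
on a subspace of density $\aleph_2$, which is the least possible. We also
give a counterexample in ZFC for the cube ${}^{\omega_1}2$.

The obstruction comes from coin tossing. Two biased product measures are
mutually singular as soon as the biases are opposite on an infinite set of
coordinates. However, if this set is thin enough, then a given compact set
which is large for one of the measures is large for the other as well. How
thin it has to be depends on the compact set. Silver reals provide pairs for
which the demands coming from both sides are met simultaneously.

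Section 2 contains the facts about the integral that we need, including
Mauldin's argument. In Section 3 we isolate a combinatorial object, a tight
pair, and show that it refutes $\MR$. The models are discussed in Section 4.
\medskip

\noindent{\bf Notation}:\qquad For set theory we follow Jech \cite{J} and
Bartoszy\'nski and Judah \cite{BJ95}. In a forcing notion, $q\geq p$ means
that $q$ is stronger than $p$.

\begin{enumerate}
\item $M(S,\Sigma)$ is the Banach space of finite, countably additive, real
  measures on a measurable space $(S,\Sigma)$, with the variation norm. For
  $E\in\Sigma$, the measure $\chi_E\mu$ is given by $D\mapsto\mu(D\cap E)$.
  A set $C$ {\em carries\/} a probability measure $\mu$ if $\mu(C)=1$.
\item $M(\can)$ is the space of Borel measures on the Cantor space $\can$.
  For $s\in{}^n2$ we put $[s]=\{x\in\can:s\subseteq x\}$, and for
  $a,b\in\can$ we put $a\triangle b=\{n:a(n)\neq b(n)\}$.
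\item For $g,g'\in\baire$, $g\leq g'$ means that $g(j)\leq g'(j)$ for {\em
    all\/} $j$. The cofinality of this order is the dominating number $\gd$.
\item $\cM$ and $\cN$ are the ideals of meager and of null sets.
\end{enumerate}

\section{The integral}
Let $(S,\Sigma)$ be a measurable space. By a partition we mean a finite
partition of $S$ into members of $\Sigma$.

\begin{definition}
Let $\psi:\Sigma\longrightarrow\bbR$.
\begin{enumerate}
\item For a partition $\cP$ and $\lambda\in M(S,\Sigma)$ let
  $\sigma(\cP,\lambda)=\sum_{D\in\cP}\psi(D)\lambda(D)$. We write
  $\int\psi\,d\lambda=t$ if for every $\vare>0$ there is a partition $\cP$
  such that $|\sigma(\cQ,\lambda)-t|<\vare$ for all partitions $\cQ$
  refining $\cP$.
\item The function $\psi$ {\em represents\/} a functional $T\in
  M(S,\Sigma)^*$ {\em on\/} a subspace $Y$ if
  $\int\psi\,d\lambda=T(\lambda)$ for all $\lambda\in Y$.
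\end{enumerate}
\end{definition}

All uncountable Polish spaces are Borel isomorphic. Therefore $\MR$ is
equivalent to the statement that every $T\in M(\can)^*$ is represented on
$M(\can)$ by a bounded function, and we will use it in this form.

For a family $\cF$ of probability measures, let $L(\cF)$ consist of the
measures which are absolutely continuous with respect to some countable
convex combination of members of $\cF$. The following standard facts are
consequences of the Lebesgue decomposition and the Radon--Nikodym theorem.

\begin{observation}
\label{bands}
\begin{enumerate}
\item $L(\cF)$ is the closed linear span of $\{\chi_E\mu:\mu\in\cF,\
  E\in\Sigma\}$.
\item Each measure $\lambda$ is uniquely a sum $\lambda'+\lambda''$, where
  $\lambda'\in L(\cF)$ and $\lambda''$ is singular to every member of
  $\cF$. The formula $T_\cF(\lambda)=\lambda'(S)$ defines a bounded linear
  functional.
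\item If no probability measure is singular to all members of $\cF$, then
  $L(\cF)=M(S,\Sigma)$.
\end{enumerate}
\end{observation}

\begin{definition}
A family $\cF$ of probability measures is {\em weakly separated\/} if there
are sets $C_\mu$ carrying $\mu$ (for $\mu\in\cF$) such that for any distinct
$\mu,\nu\in\cF$,
\[\mu(C_\nu)=0\quad\mbox{ or }\quad\nu(C_\mu)=0.\]
\end{definition}

The next proposition is the part of Mauldin's argument which does not use
CH.

\begin{proposition}[Compare \cite{Ma73, Ma75}]
\label{mauldin}
If $\cF$ is weakly separated, then every $T\in M(S,\Sigma)^*$ is represented
on $L(\cF)$ by a bounded function.
\end{proposition}

\begin{proof}
For each $D\in\Sigma$ there is at most one $\mu\in\cF$ such that $D\subseteq
C_\mu$ and $\mu(D)>0$. Put $\psi(D)=T(\chi_D\mu)/\mu(D)$ if there is such a
$\mu$, and $\psi(D)=0$ otherwise. Then $|\psi|\leq\|T\|$, so all the
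functionals $\sigma(\cP,\cdot)$ have norm at most $\|T\|$. Hence the
measures $\lambda$ satisfying $\int\psi\,d\lambda=T(\lambda)$ form a closed
linear subspace.

Let $\mu\in\cF$ and $E\subseteq C_\mu$. If $\cP$ refines $\{E,S\setminus
E\}$, then
\[\sigma(\cP,\chi_E\mu)=\sum\{T(\chi_D\mu):D\in\cP,\ D\subseteq E\}
=T(\chi_E\mu).\]
Thus $\chi_E\mu$ belongs to that subspace. Now apply Observation
\ref{bands}(1).
\end{proof}

\begin{proposition}
\label{covM}
Every $T\in M(\can)^*$ is represented by a bounded function on any given
subspace of density at most $\cov(\cM)$. In particular, $\cov(\cM)=\con$
implies $\MR$.
\end{proposition}

\begin{proof}
Take a maximal family of pairwise singular probability measures. By
Observation \ref{bands}(3), the given subspace is included in $L(\cF)$ for a
subfamily $\cF=\{\mu_\alpha:\alpha<\kappa\}$, where $\kappa\leq\cov(\cM)$ is
a cardinal. By Proposition \ref{mauldin} it is enough to find, for each
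$\alpha<\kappa$, a Borel set which carries $\mu_\alpha$ and is null for all
$\mu_\beta$ with $\beta<\alpha$.

Fix $\alpha$ and $\vare\in(0,1)$. Order the clopen sets $U$ with
$\mu_\alpha(U)>1-\vare$ by reverse inclusion. This is a countable forcing
notion. For $\beta<\alpha$ and $\delta>0$ there is a clopen set $W$ with
$\mu_\alpha(W)>1-\delta$ and $\mu_\beta(W)<\delta$. Intersecting conditions
with such sets we see that $\{U:\mu_\beta(U)<2^{-k}\}$ is dense, for every
$k$. Martin's Axiom for countable forcing notions holds below $\cov(\cM)$
(see \cite{BJ95}), so some filter meets all these dense sets. Its
intersection $K_\vare$ satisfies $\mu_\alpha(K_\vare)\geq 1-\vare$ and
$\mu_\beta(K_\vare)=0$ for all $\beta<\alpha$. The set $\bigcup_{k\geq
2}K_{1/k}$ is as required.
\end{proof}

To refute $\MR$ we need to pass in the other direction, from integrals to
the values of $\psi$.

\begin{definition}
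Let $\psi:\Sigma\longrightarrow\bbR$ and let $\mu$ be a probability
measure. A set $C\in\Sigma$ is {\em high for $\mu$\/} if $\psi(D)>1/2$ for
every measurable $D\subseteq C$ with $\mu(D)>0$. It is {\em low for $\mu$\/}
if $\psi(D)<1/2$ for every such $D$.
\end{definition}

Both properties are inherited by measurable subsets. In the next lemma
$\psi$ need not be bounded.

\begin{lemma}
\label{local}
\begin{enumerate}
\item If $\int\psi\,d(\chi_E\mu)=\mu(E)$ for all $E\in\Sigma$, then $\mu$ is
  carried by a union of countably many disjoint sets which are high for
  $\mu$.
\item If $\int\psi\,d(\chi_E\mu)=0$ for all $E\in\Sigma$, then the same
  holds with ``low'' in place of ``high''.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad By exhaustion, it suffices to show that every set $E$ of positive
measure has a high subset of positive measure. Suppose that $E$ has
none. Then every subset of $E$ of positive measure includes a set $D$ with
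$\mu(D)>0$ and $\psi(D)\leq 1/2$.

Put $\vare=\mu(E)/8$. Fix a partition $\cP$ refining $\{E,S\setminus E\}$
such that
\[\sigma(\cQ,\chi_E\mu)>\mu(E)-\vare\qquad\mbox{for all $\cQ$ refining
}\cP.\]
By exhaustion there are disjoint sets $D_0,\ldots,D_{k-1}\subseteq E$, each
included in a cell of $\cP$, such that $\psi(D_i)\leq 1/2$ for all $i<k$ and
the set $R=E\setminus\bigcup_{i<k}D_i$ has measure less than $\vare$. Since
$\int\psi\,d(\chi_R\mu)=\mu(R)$, there is a partition $\cR$ refining both
$\cP$ and $\{R,S\setminus R\}$ with $\sigma(\cR,\chi_R\mu)<2\vare$.

Let $\cQ$ consist of the sets $D_i$, the cells of $\cR$ included in $R$, and
the cells of $\cP$ disjoint from $E$. Then $\cQ$ refines $\cP$ and
\[\sigma(\cQ,\chi_E\mu)\leq\tfrac12\mu(E)+2\vare<\mu(E)-\vare,\]
a contradiction.
\medskip

\noindent (2)\quad Apply (1) to $1-\psi$.
\end{proof}

\section{Tight pairs}

\begin{definition}
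\begin{enumerate}
\item For $a\in\can$, let $\mu_a$ be the product measure on $\can$ under
  which the events ``$x(n)=a(n)$'' are independent and have probability
  $3/4$.
\item Let $g\in\baire$. A set $X\subseteq\omega$ is {\em $g$--thin\/} if
  $|X\cap g(j)|\leq j$ for all $j<\omega$.
\end{enumerate}
\end{definition}

\begin{observation}
\label{basic}
\begin{enumerate}
\item If $a\rest n=b\rest n$, then $\mu_a$ and $\mu_b$ agree on the sets
  which depend only on the coordinates below $n$.
\item If $|a\triangle b|\leq j$, then $\mu_b\leq 3^j\mu_a$.
\item If $a\triangle b$ is infinite, then $\mu_a\perp\mu_b$.
\item A subset of a $g$--thin set is $g'$--thin for every $g'\leq g$. Every
  infinite set has an infinite $g$--thin subset.
\end{enumerate}
\end{observation}

Part (3) is a special case of Kakutani's dichotomy \cite{Ka48}. It also
follows directly from the strong law of large numbers, applied along
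$a\triangle b$.

The following lemma is in the spirit of Talagrand's proof \cite{Ta80} that
rapid filters are not measurable.

\begin{lemma}
\label{thin}
Let $a\in\can$, let $K\subseteq\can$ be compact and let $\vare>0$. There is
$g\in\baire$ such that $\mu_b(K)\geq\mu_a(K)-\vare$ whenever $a\triangle b$
is $g$--thin.
\end{lemma}

\begin{proof}
For $j<\omega$ pick a clopen set $U_j$ with $\mu_a(K\triangle
U_j)\leq\vare\cdot 6^{-j}/8$. Let $g(j)$ be such that $U_j$ depends only on
the coordinates below $g(j)$.

Suppose that $a\triangle b$ is $g$--thin. Let $a_j$ be obtained from $a$ by
changing its values at the first $j$ elements of $a\triangle b$ (at all of
them, if there are fewer than $j$). By thinness $a_j\rest g(j)=a_{j+1}\rest
g(j)$, so $\mu_{a_j}(U_j)=\mu_{a_{j+1}}(U_j)$. Therefore, by Observation
\ref{basic}(2),
\[|\mu_{a_{j+1}}(K)-\mu_{a_j}(K)|\leq(3^{j+1}+3^j)\,\mu_a(K\triangle U_j)
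\leq\vare\cdot 2^{-j-1}.\]
Hence $\mu_{a_j}(K)\geq\mu_a(K)-\vare$ for all $j$.

If $U\supseteq K$ is clopen, then for large $j$ we have
$\mu_b(U)=\mu_{a_j}(U)\geq\mu_a(K)-\vare$. Since $K$ is the intersection of
a decreasing sequence of clopen sets, the lemma follows.
\end{proof}

\begin{definition}
\label{tight}
A pair $(A,B)$ of subsets of $\can$ is {\em tight\/} if
\begin{enumerate}
\item[(a)] $a\triangle b$ is infinite for all $a\in A$ and $b\in B$, and
\item[(b)] for every family $\langle g_a:a\in A\cup B\rangle$ of members of
  $\baire$ there are $a\in A$ and $b\in B$ such that $a\triangle b$ is both
  $g_a$--thin and $g_b$--thin.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{main}
Assume that $(A,B)$ is a tight pair and let $\cF=\{\mu_a:a\in A\}$. Then no
function $\psi$, bounded or not, represents $T_\cF$ on $L(\{\mu_a:a\in A\cup
B\})$. In particular, $\MR$ fails.
\end{theorem}

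\begin{proof}
Suppose that $\psi$ is such a function. By \ref{tight}(a) and Observation
\ref{basic}(3), for every Borel set $E$ we have
\[T_\cF(\chi_E\mu_a)=\mu_a(E)\ \mbox{ for }a\in A,\qquad
T_\cF(\chi_E\mu_b)=0\ \mbox{ for }b\in B.\]
Call a set {\em $a$--good\/} if either $a\in A$ and it is high for $\mu_a$,
or $a\in B$ and it is low for $\mu_a$.

Fix $a\in A\cup B$. By Lemma \ref{local} and the regularity of $\mu_a$ there
are finitely many disjoint compact $a$--good sets whose union $K_a$
satisfies
\begin{enumerate}
\item[$(*)_1$] $\mu_a(K_a)>7/8$.
\end{enumerate}
Choose $n_a$ so large that for $s\in{}^{n_a}2$ the set $[s]$ meets at most
one of these compact sets. Then
\begin{enumerate}
\item[$(*)_2$] $K_a\cap[s]$ is $a$--good whenever $s$ has length at least
  $n_a$.
\end{enumerate}
Apply Lemma \ref{thin} with $\vare=1/8$ and increase the resulting function
if necessary. We get $g_a\in\baire$ such that
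\begin{enumerate}
\item[$(*)_3$] $g_a(0)\geq n_a$, and $\mu_{a'}(K_a)>3/4$ whenever
  $a\triangle a'$ is $g_a$--thin.
\end{enumerate}

Now let $a\in A$ and $b\in B$ be given by \ref{tight}(b) for this family of
functions. Put $K=K_a\cap K_b$ and $n=\max(n_a,n_b)$. By $(*)_1$ and $(*)_3$,
\[\mu_a(K)>5/8\quad\mbox{ and }\quad\mu_b(K)>5/8.\]
A $g$--thin set has no elements below $g(0)$, so $a\rest n=b\rest n$. Let
\[W_a=\bigcup\{[s]:s\in{}^n2,\ \mu_a(K\cap[s])>0\},\]
and define $W_b$ in the same way from $\mu_b$. Then $\mu_a(W_a)>5/8$, and by
Observation \ref{basic}(1) also $\mu_a(W_b)=\mu_b(W_b)>5/8$. So $W_a\cap
W_b\neq\emptyset$.

Thus for some $s\in{}^n2$ the set $D=K\cap[s]$ has positive measure for both
$\mu_a$ and $\mu_b$. By $(*)_2$ it is high for $\mu_a$ and low for
$\mu_b$. Hence $1/2<\psi(D)<1/2$, which is absurd.
\end{proof}

\begin{remark}
The same functional has no representation of the more general form
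\[T_\cF(\lambda)=\lim_\cP\sum_{D\in\cP}\Phi(D,\lambda(D)),\]
where $\Phi$ is an arbitrary real function with $\Phi(D,0)=0$ for all $D$.
Indeed, given such a $\Phi$, put $\psi_a(D)=\Phi(D,\mu_a(D))/\mu_a(D)$ if
$\mu_a(D)>0$, and $\psi_a(D)=0$ otherwise. Then
$\int\psi_a\,d(\chi_E\mu_a)=T_\cF(\chi_E\mu_a)$ for all $E$. Define
$a$--good sets using $\psi_a$ and find $a,b,D$ as above. The measures
$\mu_a,\mu_b$ are atomless and mutually singular, so there is $D'\subseteq
D$ with $\mu_a(D')=\mu_b(D')>0$. Then $1/2<\psi_a(D')=\psi_b(D')<1/2$.
\end{remark}

Let $\bbS$ be the Silver forcing. Its conditions are the partial functions
$c$ from $\omega$ to $2$ such that $\omega\setminus\dom(c)$ is infinite, and
it is ordered by inclusion. For $c\in\bbS$ let $[c]=\{x\in\can:c\subseteq
x\}$. A set $Y\subseteq\can$ belongs to the {\em Silver ideal\/} $v^0$ if
every $c\in\bbS$ has an extension $c'$ with $[c']\cap Y=\emptyset$ (see
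Brendle \cite{Br95}). The least number of members of $v^0$ which cover
$\can$ is $\cov(v^0)$.

\begin{proposition}
\label{dcov}
If $\gd<\cov(v^0)$, then there is a tight pair.
\end{proposition}

\begin{proof}
There are $\con$ conditions $c\in\bbS$, and each $[c]$ meets $\con$ classes
of the relation of almost equality. By a recursion of length $\con$, picking
two new classes at each step, we find a set $A$ closed under finite changes
such that both $A$ and $B=\can\setminus A$ meet every $[c]$. Clearly
\ref{tight}(a) holds.

Suppose that a family $\langle g_a:a\in\can\rangle$ contradicts
\ref{tight}(b). For $g\in\baire$ let
\[Y_g=\{a\in\can:g_a\leq g\}.\]
Some $\gd$ of these sets cover $\can$, so we will reach a contradiction if
we show that each $Y_g$ is in $v^0$.

Let $c\in\bbS$. Pick $a\in A\cap[c]$ and an infinite set
$X\subseteq\omega\setminus\dom(c)$ which is $\max(g,g_a)$--thin. Put
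$c'=a\rest(\omega\setminus X)$, so $c'\geq c$. If $b\in[c']\cap Y_g$, then
$a\triangle b\subseteq X$ is both $g_a$--thin and $g_b$--thin, and therefore
$b\notin B$. Thus $[c']\cap Y_g\cap B=\emptyset$. The same argument, with
$A$ and $B$ interchanged, gives $c''\geq c'$ with $[c'']\cap Y_g\cap
A=\emptyset$. Then $[c'']\cap Y_g=\emptyset$.
\end{proof}

With $\omega_1$ coordinates, the end segments can play the role of the thin
sets, and no additional axiom is needed.

\begin{proposition}
\label{cube}
Let $S={}^{\omega_1}2$ and let $\Sigma$ be either the Baire or the Borel
$\sigma$--algebra of $S$. There is $T\in C(S)^{**}$ which is not represented
on $C(S)^*$ by any function $\psi:\Sigma\longrightarrow\bbR$.
\end{proposition}

\begin{proof}
For $a\in S$ let $\mu_a$ be the Radon product measure on $S$ defined as
before. By a theorem of Kakutani (see \cite[415E]{Fr4}), every Borel set
includes a Baire set of the same $\mu_a$--measure. Recall also that a Baire
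set depends on countably many coordinates.

Let $A$ be the set of eventually zero members of $S$, let $\cF=\{\mu_a:a\in
A\}$, and let $T=T_\cF$. If $a\in A$ and $b\notin A$, then $a,b$ differ on an
infinite set, so $\mu_a\perp\mu_b$. Suppose that $\psi$ represents $T$. By
Lemma \ref{local}, each $\mu_a$ is carried by a union of Baire sets $C^k_a$
(for $k<\omega$) which are high for $\mu_a$ if $a\in A$, and low for $\mu_a$
if $a\notin A$. Fix $\delta(a)<\omega_1$ such that all the sets $C^k_a$
depend only on the coordinates below $\delta(a)$.

By recursion on $\xi<\omega_1$ choose increasing countable ordinals
$\gamma_\xi$ such that $\gamma_\xi\geq\delta(a_\xi)$, where $a_\xi\in A$ is
the characteristic function of $\{\gamma_\zeta:\zeta<\xi\}$. Let $b$ be the
characteristic function of $\{\gamma_\xi:\xi<\omega_1\}$. Then $b\notin A$.

Pick $\xi$ with $\gamma_\xi\geq\delta(b)$ and put $a=a_\xi$. Since
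$a\rest\gamma_\xi=b\rest\gamma_\xi$, the measures $\mu_a$ and $\mu_b$ agree
on the $\sigma$--algebra generated by the sets $C^k_a$ and $C^l_b$. Hence
some set $C^k_a\cap C^l_b$ has positive measure for both. It is high for
$\mu_a$ and low for $\mu_b$, a contradiction.
\end{proof}

There are $2^{\aleph_1}$ Baire measures on ${}^{\omega_1}2$. So if
$2^{\aleph_1}=\con$, then the conclusion of the general theorem of
\cite{Ma75} fails for a space carrying only $\con$ measures. In particular,
under Martin's Axiom that general conclusion is equivalent to CH, although
$\MR$ itself holds.

\section{Silver reals and random reals}
For a set $I$, let $\bbP_I$ be the countable support product of copies of
$\bbS$ indexed by $I$, and let $\dot s_\beta$ be the name for the Silver
real added at the coordinate $\beta\in I$. We use the following standard
facts (see \cite{CG19}, and \cite{Ba85} for the same arguments for Sacks
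forcing).
\begin{itemize}
\item $\bbP_I$ is proper and $\baire$--bounding: if $p$ forces $\dot
  g\in\baire$, then there are $q\geq p$ and $g\in\baire$ such that
  $q\forces\dot g\leq g$.
\item Under CH, $\bbP_I$ satisfies the $\aleph_2$--chain condition, and
  hence it preserves cardinals. If moreover $\kappa^{\aleph_0}=\kappa$, then
  $\bbP_\kappa$ forces $\con=\kappa$.
\end{itemize}
The interplay between bounding and the freedom to thin out a Silver
condition was used by Chodounsk\'y and Guzm\'an \cite{CG19} to show that
there are no P--points in these models.

\begin{theorem}
\label{product}
Assume CH and let $\kappa\geq\aleph_2$. Then
\[\forces_{\bbP_\kappa}\mbox{`` the sets $A=\can\cap\bV$ and $B=\{\dot
s_\beta:\beta<\omega_2\}$ form a tight pair ''.}\]
\end{theorem}

\begin{proof}
No $\dot s_\beta$ is in $\bV$, so \ref{tight}(a) is forced. For
\ref{tight}(b), let $p\in\bbP_\kappa$, and let $\dot g_a$ (for $a\in A$) and
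$\dot h_\beta$ (for $\beta<\omega_2$) be names for members of $\baire$. Here
$\dot h_\beta$ stands for the function assigned to $\dot s_\beta$.

For each $a\in A$ and $j<\omega$ fix a maximal antichain of conditions
deciding $\dot g_a(j)$. By CH and the chain condition, the supports of all
these conditions are included in a set $I\subseteq\kappa$ of size
$\aleph_1$. Thus we may treat every $\dot g_a$ as a $\bbP_I$--name. Pick
$\beta\in\omega_2\setminus I$, and make the following choices in the order
listed.
\begin{enumerate}
\item[(i)] Choose $q\geq p$ and $h\in\baire$ such that $q\forces\dot
  h_\beta\leq h$.
\item[(ii)] Choose $a\in A$ extending the partial function $q(\beta)$.
\item[(iii)] Choose $r\in\bbP_I$ and $g\in\baire$ such that $r\geq q\rest I$
  and $r\forces\dot g_a\leq g$.
\item[(iv)] Choose an infinite $\max(g,h)$--thin set
  $X\subseteq\omega\setminus\dom(q(\beta))$.
\end{enumerate}
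Define a condition $q'$ by
\[q'\rest I=r,\qquad q'(\beta)=a\rest(\omega\setminus X),\qquad
q'(\gamma)=q(\gamma)\ \mbox{ for }\gamma\notin I\cup\{\beta\}.\]
Then $q'\geq q\geq p$, and $q'$ forces that $a\triangle\dot s_\beta\subseteq
X$, $\dot g_a\leq g$ and $\dot h_\beta\leq h$. So $q'$ forces that
$a\triangle\dot s_\beta$ is both $\dot g_a$--thin and $\dot h_\beta$--thin.
\end{proof}

\begin{corollary}
\label{indep}
If ZFC is consistent, then $\MR$ is independent of ZFC. Moreover, if CH
holds and $\kappa=\kappa^{\aleph_0}\geq\aleph_2$, then $\bbP_\kappa$ forces
that $\con=\kappa$ and that some $T\in C[0,1]^{**}$ has no representation on
a certain subspace of density $\aleph_2$.
\end{corollary}

\begin{proof}
$\MR$ follows from CH. The rest follows from Theorems \ref{main} and
\ref{product}, since $|A\cup B|=\aleph_2$ and each space $L(\{\mu_a\})$ is
separable.
\end{proof}

By Proposition \ref{covM}, $\aleph_2$ cannot be lowered here.

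\begin{corollary}
$\MR$ fails in the iterated Silver model, that is, after a countable support
iteration of $\bbS$ of length $\omega_2$ over a model of CH.
\end{corollary}

\begin{proof}
The iteration is $\baire$--bounding, so $\gd=\aleph_1$ in this model. Also
$\cov(v^0)=\aleph_2$, by the usual reflection argument (compare \cite{JMS92}
for Sacks forcing), which we recall. Let $Y_\xi\in v^0$ for $\xi<\omega_1$,
and let $H_\xi=\{c\in\bbS:[c]\cap Y_\xi=\emptyset\}$. The iteration has the
$\aleph_2$--chain condition and the intermediate models $\bV_\delta$ satisfy
CH. Hence for some $\delta<\omega_2$ of cofinality $\omega_1$, every
$H_\xi\cap\bV_\delta$ belongs to $\bV_\delta$ and is dense in the Silver
forcing of $\bV_\delta$. The real added at stage $\delta$ lies in no
$Y_\xi$. Now apply Proposition \ref{dcov} and Theorem \ref{main}.
\end{proof}

We turn to random reals. They do not destroy the counterexamples obtained
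above, but over a model of CH the first $\aleph_2$ of them do not create
any.

\begin{proposition}
\label{preserve}
A tight pair remains tight after forcing with a measure algebra.
\end{proposition}

\begin{proof}
Let $(A,B)$ be tight and let $(\bbB,m)$ be a probability algebra. Suppose
that $p\in\bbB$ is nonzero and $\dot g_a$ (for $a\in A\cup B$) are names for
members of $\baire$. For each $a$ there is $g_a\in\baire$ such that the
Boolean value $p_a=p\wedge\|\dot g_a\leq g_a\|$ has measure greater than
$m(p)/2$: choose $g_a(j)$ so that $m(\|\dot g_a(j)>g_a(j)\|)<2^{-j-2}m(p)$.
Let $a,b$ be given by \ref{tight}(b) for the functions $g_a$. Then $p_a\wedge
p_b$ is nonzero, and it forces that $a\triangle b$ is both $\dot g_a$--thin
and $\dot g_b$--thin.
\end{proof}

\begin{theorem}
\label{random}
Assume CH and let $\bbB$ be the measure algebra of ${}^{\omega_2}2$. Then
$\forces_\bbB\MR$.
\end{theorem}

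\begin{proof}
Let $G\subseteq\bbB$ be generic over $\bV$. For $\alpha<\omega_2$, let
$\bV_\alpha$ be the model generated by the first $\alpha$ coordinates of
$G$. Each $\bV_\alpha$ satisfies CH, and $\bV[G]$ is an extension of it by a
measure algebra. Every real of $\bV[G]$ is in some $\bV_\alpha$. If $\alpha$
has uncountable cofinality, then every real of $\bV_\alpha$ is in some
$\bV_\beta$ with $\beta<\alpha$.

We code a measure on $\can$ by its values on the clopen sets. Singularity,
absolute continuity and the measure of a coded Borel set are then
absolute. Let $P_\alpha$ be the set of probability measures coded in
$\bV_\alpha$, and let $P_{<\alpha}=\bigcup_{\beta<\alpha}P_\beta$. Note that
$P_{<\alpha}\in\bV_\alpha$.

\begin{claim}
\label{uniform}
In $\bV[G]$, suppose that a probability measure $\mu$ is singular to every
member of $P_\beta$. Then some Borel set carries $\mu$ and is null for every
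member of $P_\beta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $m$ be the usual measure on $\can$. There are a real $r$, random over
$\bV_\beta$, and a Borel map $z\mapsto\rho_z$ from $\can$ to the probability
measures, coded in $\bV_\beta$, such that $\mu=\rho_r$.

We work in $\bV_\beta$ for a moment. Put
\[\bar\rho=\int\rho_z\,dm(z)\quad\mbox{ and }\quad
Z=\{z\in\can:\rho_z\perp\bar\rho\}.\]
The set $Z$ is Borel. For $z\in Z$ and $k<\omega$, let $U_k(z)$ be the first
clopen set $U$ (in a fixed enumeration) such that $\rho_z(U)>1-2^{-k}$ and
$\bar\rho(U)<2^{-k}$. Consider the Borel set
\[E=\{(z,x):z\in Z\mbox{ and }x\in U_k(z)\mbox{ for all but finitely many
}k\}.\]
For $z\in Z$, its section $E_z$ satisfies $\rho_z(E_z)=1$ and
$\bar\rho(E_z)=0$. By Fubini's theorem the Borel set
\[N=\{x:m(\{z:(z,x)\in E\})>0\}\]
is $\bar\rho$--null. By the definition of $\bar\rho$, we get $\rho_z(N)=0$
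for $m$--almost all $z$. Let $F=E\setminus(\can\times N)$. Then
\begin{enumerate}
\item[$(\odot)_1$] $\rho_z(F_z)=1$ for $m$--almost all $z\in Z$.
\end{enumerate}
For {\em every\/} $x$, the set $\{z:(z,x)\in F\}$ is $m$--null. So, by
Fubini's theorem again,
\begin{enumerate}
\item[$(\odot)_2$] for each $\nu\in P_\beta$ we have $\nu(F_z)=0$ for
  $m$--almost all $z$.
\end{enumerate}

Back in $\bV[G]$, we have $r\in Z$ because $\bar\rho\in P_\beta$. The
exceptional sets in $(\odot)_1$ and $(\odot)_2$ are null Borel sets coded in
$\bV_\beta$, so $r$ avoids all of them. Thus $F_r$ is as required.
\end{proof}

For each $\alpha<\omega_2$ choose a family $\cF_\alpha\in\bV_\alpha$ which,
in $\bV_\alpha$, is maximal among the families of pairwise singular
probability measures that are singular to all members of $P_{<\alpha}$. Let
$\cF=\bigcup_{\alpha<\omega_2}\cF_\alpha$.

\begin{claim}
\label{spans}
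In $\bV[G]$ we have $L(\cF)=M(\can)$.
\end{claim}

\begin{proof}[Proof of the Claim]
We show by induction on $\alpha$ that $P_\alpha\subseteq L(\cF)$. In
$\bV_\alpha$ no probability measure is singular to all members of
$P_{<\alpha}\cup\cF_\alpha$. By Observation \ref{bands}(3), applied in
$\bV_\alpha$, every $\lambda\in P_\alpha$ is absolutely continuous with
respect to a countable convex combination of members of
$P_{<\alpha}\cup\cF_\alpha$. This remains true in $\bV[G]$. All the measures
in the combination belong to $L(\cF)$, and hence so does $\lambda$.
\end{proof}

\begin{claim}
\label{separated}
In $\bV[G]$ the family $\cF$ is weakly separated.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\alpha$ has uncountable cofinality, then $P_\alpha=P_{<\alpha}$ and so
$\cF_\alpha=\emptyset$. Otherwise $P_{<\alpha}$ is a union of at most
countably many sets $P_\beta$ with $\beta<\alpha$. Applying Claim
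\ref{uniform} to each of them and intersecting, we find for every
$\mu\in\cF_\alpha$ a Borel set which carries $\mu$ and is null for all
members of $P_{<\alpha}$.

Well order $\cF_\alpha$ in type at most $\omega_1$. Each $\mu\in\cF_\alpha$
has countably many predecessors in $\cF_\alpha$, and they are singular to
$\mu$. So we may shrink the set found above to a set $C_\mu$ which still
carries $\mu$ and is null for these predecessors too. The sets $C_\mu$
witness that $\cF$ is weakly separated.
\end{proof}

The theorem follows from Claims \ref{spans} and \ref{separated} and
Proposition \ref{mauldin}.
\end{proof}

\begin{corollary}
Both $\MR$ and its negation are consistent with
\[\non(\cN)=\gd=\aleph_1<\cov(\cN)=\con=\aleph_2.\]
Thus the values of the cardinals in Cicho\'n's diagram do not decide $\MR$.
\end{corollary}

\begin{proof}
Start with a model of CH. The displayed equalities hold after adding
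$\aleph_2$ random reals, and they also hold after forcing with
$\bbP_{\omega_2}$ and then adding $\aleph_2$ random reals (see
\cite{BJ95}). They determine all entries of the diagram. In the first model
$\MR$ holds by Theorem \ref{random}. In the second it fails by Theorem
\ref{product}, Proposition \ref{preserve} and Theorem \ref{main}.
\end{proof}

\section{Open questions}

\begin{problem}
Does $\gd=\con$ imply $\MR$? What happens in the Sacks, Miller and Laver
models?
\end{problem}

\begin{problem}
Let $\cF$ be a Borel set of probability measures on $\can$. Is it provable
in ZFC that $T_\cF$ is represented by a bounded function?
\end{problem}

\begin{problem}
Suppose that CH fails. Must there be a measurable space $(S,\Sigma)$ with
$|M(S,\Sigma)|\leq\con$ and a functional on $M(S,\Sigma)$ which has no
representation? (By Proposition \ref{cube} the answer is yes if
$2^{\aleph_1}=\con$.)
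\end{problem}

\end{document}
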